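\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{assu}[thm]{Assumption}
\newcommand{\R}{\mathbb R}\newcommand{\T}{\mathbb T}\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}\newcommand{\bH}{\mathbb H}\newcommand{\bF}{\mathbb F}
\newcommand{\bX}{\mathbb X}\newcommand{\bB}{\mathbb B}
\newcommand{\cM}{\mathcal M}\newcommand{\cH}{\mathcal H}\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}\newcommand{\cU}{\mathcal U}\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}\newcommand{\cD}{\mathcal D}\newcommand{\cR}{\mathcal R}
\newcommand{\bd}{\mathbf d}\newcommand{\eps}{\varepsilon}\newcommand{\1}{\mathbf 1}
\newcommand{\la}{\langle}\newcommand{\ra}{\rangle}
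\DeclareMathOperator{\dv}{div}

\title{Uniform weak propagation of chaos and sharp extinction times\\
for McKean--Vlasov branching diffusion processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how long the mean-field approximation of a McKean--Vlasov branching diffusion remains valid. The particles live on a torus, the coefficients are analytic in the measure, and the limit equation has a stable, globally attracting positive equilibrium. Conditionally on survival, the weak error is $O(N^{-1})$ uniformly in time. In dimensions one and two, the extinction time is asymptotically exponential, with a rate equivalent to $\Lambda N^{\theta}(\log N)^le^{-NS}$. This requires neither reversibility nor any hypothesis on the optimal paths to extinction. When these paths are non-degenerate, $\theta=1/2$, $l=0$, and $\Lambda$ is given by a Fredholm determinant. In the translation-invariant logistic model, slow diffusion can break the symmetry of the optimal paths, which lowers $S$ and forces $\theta\ge1$.
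\end{abstract}

\section{Introduction}

The empirical measure $\mu^N_t$ of $N$ diffusions in mean-field interaction converges to the solution $\mu_t$ of a nonlinear Fokker--Planck equation. For a smooth functional $G$, the weak error
\[\big|\E[G(\mu^N_t)]-G(\mu_t)\big|\]
is of order $1/N$ (cf.~\cite{CST}). This order is uniform in time under stability conditions on the limit \cite{DT}, and a uniform estimate was recently proved for a Fleming--Viot system with hard killing \cite{CCJS}. In all these models the number of particles is constant.

Mean-field limits with branching were obtained in \cite{FM,FMH} for competing populations and in \cite{CKT} for general coefficients. Cao, Ren and Tan \cite{CRT} proved the weak rate $1/N$ on a fixed time interval. For a regulated population their estimate cannot be uniform in time: the particle system eventually dies out, while the limit settles at a positive equilibrium. The long-time problem therefore has two parts. Is the approximation accurate for as long as the population lives? And how long does it live?

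The second question is classical. For birth-and-death processes with one type, Chazottes, Collet and M\'el\'eard \cite{CCM1} obtained an equivalent of the mean extinction time, using reversibility. For several types they proved exponential upper and lower bounds \cite{CCM2}, and Ball and Clancy \cite{BC} found equivalents for a class of models with special structure. For a measure-valued model without motion, Bansaye, de la Salle and Raoul \cite{BSR} proved an exponential lower bound on the exit time from equilibrium, and left the exponential rate open. In the physics literature, extinction of a spatial population is described by a WKB ansatz and a Hamiltonian system \cite{EK,MS}; see the survey \cite{AM}. Formal expressions for prefactors in related problems appear in \cite{CC,BR,SGG}. We know of no rigorous equivalent for a population with a genuinely spatial interaction.

This paper answers both questions for binary branching on the torus. Theorem~\ref{thm:poc} gives the rate $1/N$ for all times, conditionally on survival. The main result, Theorem~\ref{thm:ext}, states that in dimensions one and two the extinction time $\tau_N$ is asymptotically exponential, with
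\[\E[\tau_N]\sim\Lambda^{-1}N^{-\theta}(\log N)^{-l}e^{NS}.\]
Uniqueness, regularity and non-degeneracy of the optimal path are not assumed. This matters, since Theorem~\ref{thm:log} shows that uniqueness fails already for the standard logistic model. The setting is narrower than the finite-horizon setting of \cite{CRT}, although we allow unbounded death rates.

The proof starts from an exact identity which expresses the rate of extinction as a Laplace integral over paths. The remaining integrated mass of the population fixes the origin of time in this integral. We prove that every minimizer of the action is smooth, by excluding blow-up in a semilinear heat equation. We then reduce the integral to a finite-dimensional one with analytic phase. Several ingredients are borrowed. The localization follows Freidlin and Wentzell \cite{FW}. The fixed-horizon Laplace method, with reduction at degenerate minima, goes back to Bolthausen \cite{Bo}, and to Ben Arous and Brunaud \cite{BB} for mean-field diffusions. Removing the zero mode from a determinant is an idea of instanton calculus \cite{CC}. The convex linearization of a minimizer is standard in mean-field control \cite{BrC}, and the duality for branching costs is studied in \cite{BL}.

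Section~\ref{sec:res} contains the assumptions and the theorems, and Section~\ref{sec:proofs} the main proofs. Appendices~\ref{app:mart}, \ref{app:reg} and \ref{app:log} treat martingale estimates, the regularity of minimizers, and the logistic model.

\section{Main results}\label{sec:res}

\subsection{Preliminaries}

Let $\T=\R^d/\mathbb Z^d$, and let $\cM$ be the set of finite nonnegative measures on $\T$. We write $|\mu|$ for the mass, $\la f,\mu\ra$ for the integral, and $\bd$ for the bounded Lipschitz distance. Fix an integer $s>d/2+3$. The norm of the Sobolev space $H^m=H^m(\T)$ is $\|\cdot\|_m$, and we put $\bH=H^{-s}$, $\|\cdot\|=\|\cdot\|_{-s}$. On $\cM$ we have $\|\mu-\nu\|\le C\bd(\mu,\nu)$. Each set $\{\mu\in\cM:|\mu|\le R\}$ is compact for both distances, so they are uniformly equivalent on it.

The symbol $\partial_\mu$ denotes the linear functional derivative. The space $C_b^2(\bH)$ consists of the bounded $C^2$ functions on $\bH$ with bounded derivatives. Constants $c,C>0$ do not depend on $N$, and $N$ is always large.

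\subsection{The McKean--Vlasov branching diffusion}

Let $\mu^N_t=N^{-1}\sum_i\delta_{X^i_t}$, where the sum runs over the particles alive at time $t$. Given $D>0$ and independent Brownian motions $W^i$, each particle follows
\[dX^i_t=b(X^i_t,\mu^N_t)\,dt+\sqrt{2D}\,dW^i_t .\]
It splits into two particles at its own position at rate $\beta(X^i_t,\mu^N_t)$, and dies at rate $\kappa(X^i_t,\mu^N_t)$. The extinction time is $\tau_N=\inf\{t:\mu^N_t=0\}$.

\begin{assu}\label{as:coef}
(i) For every $m\ge s$, the map $\mu\mapsto(b,\beta,\kappa)(\cdot,\mu)$ extends to a real-analytic map from a neighbourhood of $\cM$ in $H^{-m}$ into $H^m$.

(ii) On $\T\times\cM$, the rates $\beta,\kappa$ are positive, $\beta$ is bounded, and $\la\kappa(\cdot,\mu),\mu\ra\ge c|\mu|^2$.
\end{assu}

This covers $\beta=\beta(x)$ and $\kappa=\kappa_0(x)+\int K(x,y)\mu(dy)$ for smooth $\beta,\kappa_0>0$ and smooth $K\ge0$ with $K(x,x)>0$, together with any smooth pairwise drift. The system is constructed from jump to jump, and does not explode because $\beta$ is bounded. Define
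\begin{align*}
\cH(\mu,f)&=\big\la D\Delta f+D|\nabla f|^2+b\cdot\nabla f+\beta(e^f-1)+\kappa(e^{-f}-1),\mu\big\ra,\\
F(\mu,f)&=\partial_f\cH(\mu,f)=D\Delta\mu-\dv\big((b+2D\nabla f)\mu\big)+(\beta e^f-\kappa e^{-f})\mu,
\end{align*}
with the coefficients evaluated at $\mu$. The limit equation is
\begin{equation}\label{eq:lim}
\dot\mu_t=F(\mu_t,0).
\end{equation}

\begin{assu}\label{as:stab}
(i) The principal eigenvalue of $D\Delta+b(\cdot,0)\cdot\nabla+(\beta-\kappa)(\cdot,0)$ is positive.

(ii) There is an equilibrium $\mu^*\in\cM\setminus\{0\}$ to which every nonzero solution of \eqref{eq:lim} in $\cM$ converges. The operator $\cA_*=\partial_\mu F(\mu^*,0)$ generates an exponentially stable semigroup on $\bH$.
\end{assu}

By ellipticity, $\mu^*$ has a smooth positive density.

\begin{assu}\label{as:init}
For some $\mu_0\in\cM\setminus\{0\}$, we have $\|\E\mu^N_0-\mu_0\|+\E\|\mu^N_0-\mu_0\|^2\le C/N$.
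\end{assu}

This holds when the initial population consists of $N$ i.i.d.\ families of square-integrable size, as in \cite{CRT}.

\subsection{Weak propagation of chaos and the extinction time}

\begin{thm}[Uniform weak propagation of chaos]\label{thm:poc}
Let Assumptions \ref{as:coef}, \ref{as:stab} and \ref{as:init} hold, and let $\mu_t$ solve \eqref{eq:lim} from $\mu_0$. For every $G\in C_b^2(\bH)$,
\[\sup_{t\ge0}\big|\E[G(\mu^N_t)\mid\tau_N>t]-G(\mu_t)\big|\le\frac CN .\]
\end{thm}

To describe $\tau_N$ we need the action. For a c\`adl\`ag path $\omega$ in $\cM$, set
\[J^f_{a,t}(\omega)=\int_a^t\la f_u,d\omega_u\ra-\int_a^t\cH(\omega_u,f_u)\,du .\]
The first integral is a finite sum if $f=\sum_jg_j\1_{(t_{j-1},t_j]}$ is a step function. If $f$ is Lipschitz in time, it is defined by integration by parts. The \emph{action} $I(\omega)$ of a continuous path is the supremum of $J^f(\omega)$ over compactly supported step functions with smooth values. A \emph{transition} is a continuous path $\omega:\R\to\cM$ with $\omega_{-\infty}=\mu^*$ and $\omega_{+\infty}=0$. Put
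\[S=\inf\{I(\omega):\omega\text{ is a transition}\},\qquad Y_t(\omega)=\int_t^\infty|\omega_u|\,du .\]
A \emph{minimizer} is a transition with action $S$. We shall see that minimizers exist and that $0<S<\infty$.

\begin{prop}\label{prop:reg}
Let $d\le2$, and let Assumptions \ref{as:coef} and \ref{as:stab} hold. Every minimizer $\bar\mu$ has a smooth positive density, and there is a smooth function $\bar p$ such that
\begin{equation}\label{eq:ham}
\dot{\bar\mu}=F(\bar\mu,\bar p),\qquad-\dot{\bar p}=\partial_\mu\cH(\bar\mu,\bar p)\qquad\text{on }\R.
\end{equation}
Both functions have bounded derivatives of all orders. In $H^{s+3}$, the pair $(\bar\mu_t,\bar p_t)$ converges exponentially fast to $(\mu^*,0)$ as $t\to-\infty$. As $t\to+\infty$, $\bar\mu_t\to0$ exponentially fast and $\bar p_t\to p^*$, where $\partial_\mu F(0,p^*)$ has a negative principal eigenvalue.
\end{prop}

In particular each minimizer has a unique time translate with $Y_0(\bar\mu)=1$. Let $\cS$ be the set of these normalized minimizers. For $\bar\mu\in\cS$, put
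\[\cA_t=\partial_\mu F(\bar\mu_t,\bar p_t),\qquad\Gamma_t=\partial_f^2\cH(\bar\mu_t,\bar p_t),\qquad Q_t=\partial_\mu^2\cH(\bar\mu_t,\bar p_t).\]
Let $\bF$ be the completion of $C_c^\infty(\R\times\T)$ for $\|f\|_\bF^2=\int\la f_t,\Gamma_tf_t\ra dt$. For $f\in\bF$, let $\xi=\cU f$ be the bounded solution on $\R$ of $\dot\xi=\cA_t\xi+\Gamma_tf_t$. Define a self-adjoint operator $\cK$ on $\bF$ by
\[\la f,\cK f\ra_\bF=\int_\R\la Q_t\xi_t,\xi_t\ra\,dt .\]
Section~\ref{sec:lap} shows that $\cK$ is trace class, that $1-\cK\ge0$ is the Hessian of the action, and that $\cK\dot{\bar p}=\dot{\bar p}$. We call $\bar\mu$ \emph{non-degenerate} if the eigenvalue $1$ is simple. In that case $\det'(1-\cK)$ is the Fredholm determinant on the orthogonal complement of $\dot{\bar p}$.

\begin{thm}[Sharp law of the extinction time]\label{thm:ext}
Let $d\le2$, and let Assumptions \ref{as:coef}, \ref{as:stab} and \ref{as:init} hold.

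(i) There are $\Lambda\in(0,\infty)$, a rational $\theta\ge1/2$ and an integer $l\ge0$, independent of the initial law, such that with
\[\lambda_N=\Lambda\,N^{\theta}(\log N)^l\,e^{-NS}\]
we have, uniformly in $t\ge0$,
\begin{equation}\label{eq:law}
\P(\tau_N>t)=\big(1+O(N^{-1})\big)\exp\big(-(1+o(1))\lambda_Nt\big).
\end{equation}
In particular $\lambda_N\tau_N$ converges in law to a standard exponential variable, and $\E[\tau_N]\sim1/\lambda_N$.

(ii) If $\cS$ is finite and its elements are non-degenerate, then $\theta=1/2$, $l=0$ and
\begin{equation}\label{eq:det}
\Lambda=\sum_{\bar\mu\in\cS}\frac{\|\dot{\bar p}\|_\bF}{\sqrt{2\pi\det'(1-\cK)}} .
\end{equation}
\end{thm}

\begin{rem}
(i) By Theorem~\ref{thm:poc}, uniformly in $t$,
\[\E[G(\mu^N_t)]-G(\mu_t)=\P(\tau_N\le t)\big(G(0)-G(\mu_t)\big)+O(N^{-1}).\]
If $G(0)\ne G(\mu^*)$, the unconditioned rate $1/N$ therefore holds on $[0,t_N]$ if and only if $t_N=O(1/(N\lambda_N))$.

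(ii) The restriction $d\le2$ is used only to prove Proposition~\ref{prop:reg}. Theorem~\ref{thm:ext} holds in any dimension in which the conclusion of that proposition holds. We do not know whether this is always the case for $d\ge3$.
\end{rem}

The exponent $\theta$ does depend on the model. Consider the translation-invariant logistic model
\begin{equation}\label{eq:log}
b=0,\qquad\beta>\kappa_0>0\text{ constant},\qquad\kappa(\cdot,\mu)=\kappa_0+K*\mu,
\end{equation}
where $K$ is a smooth probability density with Fourier coefficients $\hat K(k)\ge0$. Let $S_0=\beta-\kappa_0-\kappa_0\log(\beta/\kappa_0)$, which is the exponential rate of the well-mixed model $K\equiv1$.

\begin{thm}[Symmetry breaking]\label{thm:log}
Let $d\le2$. The model \eqref{eq:log} satisfies Assumptions \ref{as:coef} and \ref{as:stab} for every $D>0$, with a spatially uniform $\mu^*$.

(i) For large $D$, the set $\cS$ consists of one uniform, non-degenerate path. Hence $S=S_0$, $\theta=1/2$, $l=0$, and \eqref{eq:det} holds.

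(ii) There is $\eps_*=\eps_*(\beta,\kappa_0)>0$ with the following property. If $\hat K(k)>1-\eps_*$ for some $k\neq0$, then for small $D$ no minimizer is uniform, $S<S_0$, and $\theta\ge1$.
\end{thm}

\section{Proofs}\label{sec:proofs}

Assumptions \ref{as:coef} and \ref{as:stab} are in force. From Section~\ref{sec:loc} on, $d\le2$.

\subsection{Fluctuations and return to equilibrium}

Let $f$ be a step function, or a bounded Lipschitz function of time with values in $C^2(\T)$. By the It\^o and Girsanov formulas, $\exp(NJ^f_{a,t}(\mu^N))$ is a martingale with mean one. It is the density of the law $\P^f$ of the system with drift $b+2D\nabla f$ and rates $\beta e^f$, $\kappa e^{-f}$. Under $\P^f$,
\[d\mu^N_t=F(\mu^N_t,f_t)\,dt+dM_t,\]
where $M$ is a local martingale in $H^{-s+2}$. Its jumps are $\pm\delta_x/N$, and its predictable covariance is $N^{-1}\partial_f^2\cH(\mu^N_t,f_t)\,dt$.

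Let $g_*<0$ be a small multiple of the principal eigenfunction in Assumption~\ref{as:stab}(i). There are $c_0,\eps_0,R_0>0$ such that
\begin{equation}\label{eq:tests}
\cH(\mu,g_*)\le-c_0|\mu|\quad\text{if }|\mu|\le\eps_0,\qquad\cH(\mu,u)\le u(R_0-|\mu|)\quad\text{for constants }u\in[0,1].
\end{equation}
For $f_t=e^{t-j}$ and $a\le t\le j$, the second bound gives $J^f_{a,t}\ge e^{t-j}|\mu^N_t|-|\mu^N_a|-R_0$. By Doob's inequality, for $j\ge a+1$ and $u>0$,
\begin{equation}\label{eq:mass}
\P\Big(\sup_{j-1\le t\le j}|\mu^N_t|>e\,(|\mu^N_a|+R_0+u)\Big)\le e^{-Nu}.
\end{equation}
Also $\frac d{dt}\E|\mu^N_t|\le C\E|\mu^N_t|-c(\E|\mu^N_t|)^2$. Hence, from every initial state at time $0$,
\begin{equation}\label{eq:down}
\E|\mu^N_t|\le C(1+1/t).
\end{equation}

The following estimates are proved in Appendix~\ref{app:mart}. Martingales start from $0$, are locally square integrable, and take values in a separable Hilbert space.

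\begin{lem}\label{lem:mart}
(i) Let $M$ have jumps bounded by $h$, and let $\la M\ra$ be the trace of its predictable covariance. Then, for $r,v>0$,
\[\P\big(\sup_t\|M_t\|\ge r,\ \la M\ra_\infty\le v\big)\le2\exp\Big(-\frac{r^2}{2v}\big(2-e^{rh/v}\big)\Big).\]

(ii) Let $\Sigma\ge0$ be trace class, and let $Q$ be a bounded quadratic form with $\Sigma^{1/2}Q\Sigma^{1/2}\le1-c$. Let $\zeta^N$ and $\Sigma^N$ be the terminal value and the terminal predictable covariance of a martingale with jumps bounded by $CN^{-1/2}$. There is $\delta>0$, depending only on $\Sigma,Q,C$, such that
\[\sup_N\E\Big[e^{\frac{1+\delta}2Q(\zeta^N)+\delta\|\zeta^N\|^2};\ \|\zeta^N\|\le\delta\sqrt N,\ \|\Sigma^N-\Sigma\|_{\rm tr}\le\delta\Big]<\infty .\]
If $\|\Sigma^N-\Sigma\|_{\rm tr}\to0$ in probability, then $\zeta^N$ converges in law to $\mathcal N(0,\Sigma)$.
\end{lem}

Let $\nu$ solve $\dot\nu=F(\nu,f)$ in $\cM$, with bounded mass and with $f$ bounded in $H^{s+1}$. The linearization $\partial_\mu F(\nu_t,f_t)$ is the sum of $D\Delta$ and a bounded operator from $\bH$ to $H^{-s-1}$. Call $(\nu,f)$ \emph{stable} if its propagator satisfies, for some $\gamma>0$ and all $t>u$,
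\begin{equation}\label{eq:U}
\|U(t,u)h\|\le Ce^{-\gamma(t-u)}\min\big\{\|h\|,\ (1+(t-u)^{-1/2})\|h\|_{-s-1}\big\}.
\end{equation}
By Duhamel's formula and the singular Gronwall lemma \cite[Chapter 7]{He}, stability persists under uniformly small perturbations. It holds whenever the linearization converges to an exponentially stable operator at each infinite end of the time interval. Thus the pairs $(\bar\mu,\bar p)$ of Proposition~\ref{prop:reg} are stable. So are the solutions of \eqref{eq:lim} started in $\{\eps\le|\mu|\le R\}$, with uniform constants: by compactness and Assumption~\ref{as:stab}, they converge to $\mu^*$ uniformly and exponentially fast.

Under $\P^f$, the difference $\xi=\mu^N-\nu$ satisfies
\begin{equation}\label{eq:mild}
\xi_t=U(t,a)\xi_a+Z_t+\int_a^tU(t,u)R_u\,du,\qquad Z_t=\int_a^tU(t,u)\,dM_u,
\end{equation}
where $\|R_u\|_{-s-1}\le C\|\xi_u\|^2$ as long as $\|\xi_u\|\le1$.

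\begin{lem}\label{lem:track}
Let $(\nu,f)$ be stable. There is $\eta>0$ such that, if $\|\xi_a\|\le\eta$, then with $\P^f$-probability at least $1-e^{-cN^{1/5}}$,
\[\sup_{a\le t\le a+N^5}\|\xi_t\|\le C\big(\|\xi_a\|+N^{-2/5}\big).\]
\end{lem}

\begin{proof}
Stop at the first time $\sigma$ when $\|\xi\|>\eta_1$, for a small $\eta_1$. Apply Lemma~\ref{lem:mart}(i) on each interval $[j,j+1]$, $j\in a+\mathbb N$. With the stated probability, the increments $M_u-M_j$ are all at most $N^{-2/5}$ in $H^{-s+2}$. For $t\in[j,j+1]$,
\[Z_t=U(t,j)Z_j+M_t-M_j+\int_j^tU(t,u)\,\partial_\mu F(\nu_u,f_u)(M_u-M_j)\,du .\]
Summing over the unit intervals with \eqref{eq:U} gives $\sup\|Z\|\le CN^{-2/5}$. Then \eqref{eq:mild} yields
\[\sup\|\xi\|\le C\|\xi_a\|+CN^{-2/5}+C\eta_1\sup\|\xi\|\]
up to $\sigma$. Absorb the last term. For $\eta\ll\eta_1$ the resulting bound shows that $\sigma>a+N^5$.
\end{proof}

Set $T_N=N^4$ and $B_N=\{\mu:\|\mu-\mu^*\|\le N^{-1/3}\}$. For $t\ge2T_N$, let $A_t$ be the event that $\mu^N_{t-2T_N+jN^2}\in B_N$ for some $j\in\{1,\dots,N^2\}$.

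\begin{lem}\label{lem:return}
Uniformly in $t\ge2T_N$ and in the initial law,
\begin{equation}\label{eq:return}
\P(A_t^c,\ \tau_N>t-T_N)\le Ce^{-cN^2}\P(A_t).
\end{equation}
Given $A_t$, the mass exceeds $|\mu^*|/2$ on $[t-T_N,t+T_N]$ with probability $1-O(N^{-1})$. In particular $\P(\tau_N>t)=(1+O(N^{-1}))\P(A_t)$.
\end{lem}

\begin{proof}
We claim that $\P(\mu^N_{N^2}\in B_N)\ge c$ from every nonzero state. Fix a large $R$. If the mass exceeds $R$, then by \eqref{eq:down} it enters $[\eps_0,R]$ before time $1$ with probability at least $1/2$.

If the mass lies in $(0,\eps_0)$, then by \eqref{eq:tests} the process $\exp(N\la g_*,\mu^N_t\ra+c_0N\int_0^t|\mu^N_u|du)$ is a supermartingale until the mass leaves $(0,\eps_0)$. It starts below $e^{\max g_*}<1$. It is at least $1$ at extinction. It is also at least $1$ at time $CN$ if the mass has not left, because $N|\mu^N_u|\ge1$. So the mass reaches $\eps_0$ by time $CN$ with probability at least $1-e^{\max g_*}$.

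Once the mass is in $[\eps_0,R]$, Lemma~\ref{lem:track} applied to the solution of \eqref{eq:lim} from the current state proves the claim.

By the Markov property, $\P(A_t)\ge c\,\P(\tau_N>t-2T_N)$, and the left side of \eqref{eq:return} is at most $(1-c)^{N^2}\P(\tau_N>t-2T_N)$. The second assertion follows from Lemma~\ref{lem:track} with $\nu=\mu^*$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:poc}}

Let first $t\le2T_N$. Take $\nu=(\mu_t)$, $f=0$ and $a=0$, and let $\eta,\eta_1,\sigma$ be as in Lemma~\ref{lem:track}. We choose $\eta_1$ so small that $\tau_N\ge\sigma$. Put $A=\{\|\xi_0\|\le\eta\}$ and
\[\tilde\xi_t=\1_A\Big(U(t,0)\xi_0+\int_0^{t\wedge\sigma}U(t,u)\,(dM_u+R_u\,du)\Big).\]
Then $\tilde\xi_t=\xi_t$ and $\tau_N>t$ on $A\cap\{\sigma>2T_N\}$, an event of probability $1-O(N^{-1})$. The It\^o isometry and \eqref{eq:U} give
\[\sup_t\|\tilde\xi_t\|_{L^2(\P)}\le CN^{-1/2}+C\eta_1\sup_t\|\tilde\xi_t\|_{L^2(\P)},\]
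so $\E\|\tilde\xi_t\|^2\le C/N$. The stochastic integral is centred, and $\|\E[\xi_0\1_A]\|\le C/N$ by Assumption~\ref{as:init}. Hence also $\|\E\tilde\xi_t\|\le C/N$. Taylor's formula gives $\E G(\mu_t+\tilde\xi_t)=G(\mu_t)+O(N^{-1})$. Since $G$ is bounded, this proves the theorem for $t\le2T_N$.

The same estimate holds uniformly for deterministic initial states in $B_N$, with the solution of \eqref{eq:lim} started from that state. After time $T_N$, this solution is within $Ce^{-cT_N}$ of $\mu^*$. For $t\ge2T_N$, apply the Markov property at the first time which realizes $A_t$. With \eqref{eq:return} we get
\[\E[G(\mu^N_t);\tau_N>t]=\P(A_t)\big(G(\mu^*)+O(N^{-1})\big).\]
Divide by $\P(\tau_N>t)$, and use $\|\mu_t-\mu^*\|\le Ce^{-cT_N}$. \qed

\subsection{Localization near the minimizers}\label{sec:loc}

The action is additive over time intervals and lower semicontinuous for locally uniform convergence. By Riemann sums, $J^f\le I$ for smooth $f$. By convexity of $\cH(\mu,\cdot)$, equality holds if $\dot\omega=F(\omega,f)$. Testing with $\eps g$ and letting $\eps\to0$ shows that $I(\omega)=0$ only for solutions of \eqref{eq:lim}. By \eqref{eq:tests}, a transition has mass at most $R_0+I(\omega)$.

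Suppose that $\omega$ has mass at most $R$, and that $J^f_{u,t}(\omega)\le C$ for the two constant-in-time functions $f=\pm kg$. Then
\begin{equation}\label{eq:equi}
|\la g,\omega_t-\omega_u\ra|\le C/k+C_{k,g,R}\,(t-u).
\end{equation}
So paths with bounded mass and action form a compact set, and those with small action are close to solutions of \eqref{eq:lim} on bounded intervals. Iterating this over intervals of fixed length, and using the uniform attraction to $\mu^*$, we obtain:

\begin{quote}
$(*)$ For all $\eps,\delta,R>0$ there are $\iota,T>0$ with the following property. A path with mass at most $R$, action at most $\iota$ and initial mass at least $\eps$ stays within $\delta$ of $\mu^*$ after time $T$.
\end{quote}

Consequently a path on $\R$ with bounded mass and finite action converges to $0$ or to $\mu^*$ at each end. Also $S>0$. The finiteness of $S$ is checked in Step 1 of Appendix~\ref{app:reg}.

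Fix a sequence $(g_i)$ of smooth functions which is dense in $C^2(\T)$, contains $g_*$, and is closed under multiplication by integers. An \emph{$n$-test} is a step function with values in $\{0,g_1,\dots,g_n\}$ and at most $n$ jumps, all in $2^{-n}\mathbb Z$, which vanishes before its first jump. Paths are compared by
\[\varrho(\omega,\omega')=\sup_{t\in\R}\bd(\omega_t,\omega'_t)+\int_0^\infty\bd(\omega_t,\omega'_t)\,dt .\]

\begin{lem}\label{lem:conc}
Let $\omega^n:\R\to\cM$ be c\`adl\`ag paths with mass at most $R$, such that $\omega^n_{+\infty}=0$ and $\omega^n_{-\infty}\to\mu^*$. Let $a_n\in\mathbb Z\cup\{-\infty\}$, and let $\omega^n$ be constant on $(-\infty,a_n]$. Suppose that $J^f_{a_n,t}(\omega^n)\le S_n$ for all $t$ and all $n$-tests $f$ vanishing before $a_n$, where $\limsup S_n\le S$.

Then $S_n\to S$, and a minimizer exists. If moreover $Y_0(\omega^n)\to1$, then a subsequence converges for $\varrho$ to an element of $\cS$.
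\end{lem}

\begin{proof}
We pass to subsequences freely. By \eqref{eq:equi}, for any centres $t_n$ the paths $\omega^n(t_n+\cdot)$ converge locally uniformly to a continuous path, which we call a \emph{profile}. Take finitely many sequences of centres whose mutual distances diverge. Step functions for their profiles can be approximated by a single $n$-test. Hence the actions of these profiles add up to at most $\liminf S_n$.

\emph{Step 1.} Let $B$ be a small open ball around $\mu^*$. Call \emph{departure} the sequence $t_n$ of first exit times from $B$. Whenever a profile tends to $\mu^*$ at $+\infty$, it lies in the half ball from some time on. The next exit times from $B$ then diverge from its centres, and we call them a departure too. They are finite because $\omega^n_{+\infty}=0$.

The profile of a departure lies in $\bar B$ at negative times and on $\partial B$ at time $0$. By $(*)$ it starts from $\mu^*$ and has action at least some fixed $\iota>0$. So the chain of successive departures ends, with a profile tending to $0$. That profile is a transition and has action at least $S$. Therefore it is the first profile, it is a minimizer $\bar\mu$, and $S_n\to S$. All profiles whose centres diverge from $t_n$ have zero action. Shift $t_n$ by a constant so that $\bar\mu\in\cS$.

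\emph{Step 2.} Let $t'_n-t_n\to-\infty$. The profile at $t'_n$ solves \eqref{eq:lim} and stays in $\bar B$ on all of $\R$, so it equals $\mu^*$. Let $t'_n-t_n\to+\infty$. The profile at $t_n'$ is $0$, since otherwise it would tend to $\mu^*$ and produce another departure. Hence $\omega^n(t_n+\cdot)\to\bar\mu$ uniformly on $\R$.

\emph{Step 3.} For large $T$, the mass after $t_n+T$ is below $\eps_0$. Use a test which is almost optimal for $\bar\mu$ on $[-T,T]$, and which equals $g_*$ afterwards. Since $g_*<0$, \eqref{eq:tests} gives
\[c_0\limsup_nY_{t_n+T}(\omega^n)\le S-I(\bar\mu|_{[-T,T]}).\]
The right side tends to $0$ as $T\to\infty$. Thus $\int_u^\infty\bd(\omega^n_{t_n+t},\bar\mu_t)\,dt\to0$ for every $u\in\R$. The function $Y_u(\bar\mu)$ decreases strictly from $\infty$ to $0$, so $Y_0(\omega^n)\to1$ forces $t_n\to0$. This proves the last assertion.
\end{proof}

Applied to a minimizing sequence, the lemma shows that $\cS\ne\emptyset$. Applied to sequences in $\cS$, it shows that $\cS$ is compact for $\varrho$.

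We now define the quantity which will measure the extinction rate:
\[\Theta_t=|\mu^N_t|\,\rho_N\big(Y_t(\mu^N)\big),\qquad\rho_N(y)=\sqrt{\frac N{2\pi}}\,e^{-N(y-1)^2/2}\,\1_{|y-1|\le1/2}.\]
Until the end of Step 1 of Section~\ref{sec:end}, the system starts at an integer time $a\in[-2T_N,-T_N]$ from a deterministic state in $B_N$. Its path is extended to the left as a constant. All estimates are uniform in these starting data. Note that $Y_0(\mu^N)\le3/2$ implies $\tau_N\le3N/2$.

\begin{lem}\label{lem:loc}
For every $\delta>0$ there is $c>0$ such that $\E[\Theta_0;\ \varrho(\mu^N,\cS)\ge\delta]\le e^{-N(S+c)}$.
\end{lem}

\begin{proof}
By \eqref{eq:mass}, for large $R$ the paths whose mass exceeds $R$ on $[a,2N]$ contribute at most $e^{-N(S+1)}$. Let $\Xi_n$ be the maximum of $\sup_tJ^f_{a,t}(\mu^N)$ over the $n$-tests with jumps in $[a,2N]$. There are at most $N^{C_n}$ such tests, so $\P(\Xi_n>u)\le N^{C_n}e^{-Nu}$. Consider the event
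\[E_n=\big\{\Xi_n+\tfrac12(Y_0(\mu^N)-1)^2\le S+1/n\big\}.\]
On $E_n^c$ we have $e^{-N(Y_0-1)^2/2}\le1\wedge e^{N(\Xi_n-S-1/n)}$. The expectation of the right side is at most $CN^{C_n+1}e^{-N(S+1/n)}$.

It remains to find $n$ such that, for $N\ge n$, every path in $E_n\cap\{\Theta_0>0\}$ with mass at most $R$ is at distance less than $\delta$ from $\cS$. Otherwise, pick a counterexample for each $n$. These paths vanish after time $3N/2$, so Lemma~\ref{lem:conc} applies with $S_n=\Xi_n$. It gives $\Xi_n\to S$, hence $Y_0\to1$, hence convergence to $\cS$. This is a contradiction.
\end{proof}

\subsection{Laplace asymptotics near a minimizer}\label{sec:lap}

Fix $\bar\mu\in\cS$, and let $U$ be the propagator of $\cA_t$. Choose $\alpha\in(0,\gamma)$ smaller than the exponential rates in Proposition~\ref{prop:reg}, and put $w_t=1\wedge e^{\alpha t}$. Since $\cH(\cdot,0)=0$, the operator $Q_t:\bH\to H^s$ has norm at most $Cw_t$. Set
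\[\chi(\xi)=\int_0^\infty\la1,\xi_t\ra dt,\qquad\bX=L^2(w_tdt;\bH)\oplus\R,\qquad\hat\xi=(\xi,\chi(\xi)).\]
Then $Q(\hat\xi)=\int\la Q_t\xi_t,\xi_t\ra dt$ is a bounded quadratic form on $\bX$. Let $V_uh\in\bX$ be the element associated with the path $t\mapsto U(t,u)h\1_{t\ge u}$. By \eqref{eq:U}, $\|V_u\|^2\le Cw_u$. The operator $f\mapsto\widehat{\cU f}$ from $\bF$ to $\bX$, multiplied by its adjoint, equals
\begin{equation}\label{eq:Sigma}
\Sigma=\int_\R V_u\Gamma_uV_u^*\,du,\qquad\operatorname{tr}\Sigma\le C\int_\R w_u|\bar\mu_u|\,du<\infty .
\end{equation}
Hence $\cK$ is trace class, with the same nonzero eigenvalues as $\Sigma^{1/2}Q\Sigma^{1/2}$.

Write $(\cU'h)_u=\int_u^\infty U(t,u)^*h_t\,dt$, so that $\cK=\cU'Q\,\cU$. Differentiating \eqref{eq:ham} in time gives $\dot{\bar\mu}=\cU\dot{\bar p}$ and $\dot{\bar p}=\cU'Q\dot{\bar\mu}$. Therefore
\begin{equation}\label{eq:zero}
\cK\dot{\bar p}=\dot{\bar p},\qquad\chi(\cU\dot{\bar p})=-|\bar\mu_0|\ne0 .
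\end{equation}

For $f\in C_c^\infty$ and small $\eps$, let $\omega$ solve $\dot\omega=F(\omega,\bar p+\eps f)$ and agree with $\bar\mu$ at early times. By stability, $\omega$ is a transition, and $\omega-\bar\mu=\eps\,\cU f+O(\eps^2e^{-\alpha|t|})$. Taylor's formula and \eqref{eq:ham} give
\[I(\omega)=J^{\bar p}(\omega)+\tfrac{\eps^2}2\|f\|_\bF^2+O(\eps^3),\qquad J^{\bar p}(\omega)=S-\tfrac{\eps^2}2\la f,\cK f\ra_\bF+O(\eps^3).\]
Thus $1-\cK$ is the Hessian of the action, and $\cK\le1$.

Next we remove the degenerate directions. The functionals $\xi\mapsto\int\la g_t,\xi_t\ra dt$, $g\in C_c^\infty$, separate paths. So we can choose finitely many of them, $\ell=(\ell_1,\dots,\ell_n)$, such that $(\chi,\ell)\circ\cU$ is injective on $\ker(1-\cK)$. By \eqref{eq:zero}, $n=0$ is allowed if $\bar\mu$ is non-degenerate. Put
\[Q'=Q-\chi^2-|\ell|^2,\qquad\cK'=\cU'Q'\cU .\]
The operator $\cK'$ is compact, and $1-\cK'\ge0$ is injective. Hence $\cK'\le1-c$, and likewise $\Sigma^{1/2}Q'\Sigma^{1/2}\le1-c$. For $z\in\R^n$, define the penalty
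\[\Pi_z(\omega)=\tfrac12(Y_0(\omega)-1)^2+\tfrac12|\ell(\omega-\bar\mu)-z|^2 .\]
Its derivative at $\omega$ has the form $\xi\mapsto\int\la\partial\Pi_z(\omega)_t,\xi_t\ra dt$. Let $\bB_1$ and $\bB_2$ be the spaces of continuous paths with finite norms $\sup_te^{\alpha|t|}\|\xi_t\|$ and $\sup_tw_t^{-1}\|\pi_t\|_{s+1}$, respectively.

\begin{lem}\label{lem:ift}
For small $z$, the system
\begin{equation}\label{eq:EL}
\dot\mu=F(\mu,p),\qquad-\dot p=\partial_\mu\cH(\mu,p)-\partial\Pi_z(\mu)
\end{equation}
has a unique solution $(\mu^z,p^z)$ near $(\bar\mu,\bar p)$ in $(\bar\mu,\bar p)+\bB_1\times\bB_2$. It is analytic in $z$, and $\mu^z$ is a transition. The function $\Phi(z)=I(\mu^z)+\Pi_z(\mu^z)$ is analytic, and $\Phi\ge S=\Phi(0)$.
\end{lem}

\begin{proof}
With $\mu=\bar\mu+\xi$ and $p=\bar p+\pi$, the system reads
\begin{align*}
\xi_t&=\int_{-\infty}^tU(t,u)\big[F(\mu,p)-F(\bar\mu,\bar p)-\cA\xi\big]_u\,du,\\
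\pi&=\cU'\big[\partial_\mu\cH(\mu,p)-\partial_\mu\cH(\bar\mu,\bar p)-\cA^*\pi-\partial\Pi_z(\mu)\big].
\end{align*}
The Laplacians cancel in both brackets, which therefore lie in $H^{-s-1}$ and $H^s$ respectively. The orbit of $(\bar\mu,\bar p)$ is precompact, so the nonlinearities are holomorphic and bounded on a uniform complex neighbourhood of it. On a small complex ball of $\bB_1\times\bB_2\times\R^n$, the first bracket is $O(e^{-\alpha|t|})$, because $F(0,\cdot)=0$, and the second is $O(w_t)$. By \eqref{eq:U}, the right sides define an analytic map into $\bB_1\times\bB_2$.

The linearized system is $\xi=\cU\pi$, $\pi=\cU'Q'\xi$. The operator $P=\cU'Q'\cU$ is bounded from $\bF$ to $\bB_2$, the inclusion $j:\bB_2\to\bF$ is bounded, and $jP=\cK'$. Since $1-jP$ is invertible on $\bF$, the operator $1-Pj$ is invertible on $\bB_2$. The analytic implicit function theorem applies.

By parabolic smoothing, $\mu^z_t\to\mu^*>0$ uniformly on $\T$ as $t\to-\infty$. So $\mu^z>0$ by the maximum principle, and $\mu^z$ is a transition. Finally, $I(\mu^z)=\int(\la p^z,F\ra-\cH)(\mu^z,p^z)\,dt$, and the integrand is holomorphic in $z$ and $O(e^{-\alpha|t|})$.
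\end{proof}

The map $z\mapsto\mu^z$ is $\varrho$-continuous, by dominated convergence. For small $z$ the pair $(\mu^z,p^z)$ is stable, with uniform constants. We attach an index $z$ to the objects $V_u,\Sigma,Q'$ built from it. Then $Q'_z$ is continuous in $z$ in norm, and $\Sigma_z$ in trace norm.

\begin{prop}\label{prop:lap}
There are $\delta_0,\eps>0$ such that $\varrho(\mu^z,\bar\mu)\le\delta_0/2$ for $|z|\le\eps$, and the following holds. Let $\Psi$ be a $\varrho$-continuous function with values in $[0,1]$ which vanishes outside the ball of radius $\delta_0$ around $\bar\mu$. Then, uniformly in $|z|\le\eps$,
\[e^{N\Phi(z)}\,\E\big[|\mu^N_0|\,\Psi(\mu^N)\,e^{-N\Pi_z(\mu^N)}\big]\longrightarrow|\mu^z_0|\,\Psi(\mu^z)\,h(z).\]
Here $h(z)=\det(1-\Sigma_z^{1/2}Q'_z\Sigma_z^{1/2})^{-1/2}$ is continuous and positive, and $h(0)=\det(1-\cK')^{-1/2}$.
\end{prop}

\begin{proof}
It suffices to argue along a convergent sequence $z=z_N$. Write $p=p^z$ and $r=\varrho(\mu^N,\mu^z)$. Put $\xi_t=\mu^N_t-\mu^z_t$ for $t\ge a$, and $\xi_t=0$ for $t<a$. Where $\Psi\ne0$, we have $r\le2\delta_0$ and $\tau_N\le2N$.

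\emph{Step 1: change of measure.} Changing the measure up to time $2N$, the expectation becomes
\[\E^p\big[|\mu^N_0|\,\Psi(\mu^N)\,e^{-N(J^p_{a,\infty}+\Pi_z)(\mu^N)}\big].\]
Expand the exponent around $\mu^z$. By \eqref{eq:EL} the linear terms cancel, except for a boundary term at time $a$. Also $J^p_{a,\infty}(\mu^z)=I(\mu^z)+O(e^{\alpha a})$. We get
\[-(J^p_{a,\infty}+\Pi_z)(\mu^N)=-\Phi(z)+\int_a^\infty\cR_t\,dt-\tfrac12\chi(\xi)^2-\tfrac12|\ell(\xi)|^2+O(e^{\alpha a}),\]
where $\cR_t=\cH(\mu^N_t,p_t)-\cH(\mu^z_t,p_t)-\la\partial_\mu\cH(\mu^z_t,p_t),\xi_t\ra$. The third derivative of $\cH(\cdot,p_t)$ is $O(w_t)$. Hence the right side equals
\begin{equation}\label{eq:expo}
-\Phi(z)+\tfrac12Q'_z(\hat\xi)+O(r)\|\hat\xi\|_\bX^2+O(e^{\alpha a}).
\end{equation}

\emph{Step 2: linearization.} Let $\zeta^N=\sqrt N\int_a^{2N}V^z_u\,dM_u$. It is the terminal value of an $\bX$-valued martingale with jumps at most $CN^{-1/2}$. On $\{\tau_N\le2N\}$ it equals $\sqrt N\hat Z$, with $Z$ as in \eqref{eq:mild}.

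The definition of $\varrho$ gives $\|\hat\xi\|_\bX\le Cr$. By \eqref{eq:U} and Young's inequality, the last term of \eqref{eq:mild} has $L^2(w)$ norm at most $Cr\|\hat\xi\|_\bX$. Its $\chi$-coordinate is at most $C\int w_u\|\xi_u\|^2du\le Cr\|\hat\xi\|_\bX$. The first term of \eqref{eq:mild} has norm $O(e^{\alpha a/2})$. So, for small $\delta_0$,
\begin{equation}\label{eq:lin}
\|\sqrt N\hat\xi-\zeta^N\|_\bX\le Cr\|\zeta^N\|_\bX+o(1),\qquad\|\zeta^N\|_\bX\le Cr\sqrt N+o(1).
\end{equation}

The predictable covariance $\Sigma^N$ of $\zeta^N$ is given by \eqref{eq:Sigma}, with $V_u^z$, with $\partial_f^2\cH(\mu^N_u,p_u)$ in place of $\Gamma_u$, and with $u\in[a,2N]$. Its integrand is the integral against $\mu^N_u(dx)$ of
\[2D\sum_i(V^z_u\partial_i\delta_x)^{\otimes2}+(\beta e^{p_u}+\kappa e^{-p_u})(x,\mu^N_u)\,(V^z_u\delta_x)^{\otimes2}.\]
In trace norm, this function of $(x,\mu)$ is bounded and Lipschitz, with constants $Cw_u$. Therefore
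\begin{equation}\label{eq:cov}
\|\Sigma^N-\Sigma_z\|_{\rm tr}\le Cr+o(1).
\end{equation}

\emph{Step 3: the limit.} We claim that $r\to0$ in $\P^p$-probability. Lemma~\ref{lem:track} gives uniform closeness on $[a,2N]$. Let $\phi>0$ be the principal eigenfunction of the adjoint of $\partial_\mu F(0,p^*)$. For $t$ larger than a fixed time, and for small $z$ and $|\mu|$, we have $\la\phi,F(\mu,p_t)\ra\le-c\la\phi,\mu\ra$. So $e^{ct}\la\phi,\mu^N_t\ra$ is a supermartingale as long as the mass is small. It follows that $\P^p(\tau_N\le2N)\to1$, and that $Y_T(\mu^N)$ is small in probability for large $T$, uniformly in $N$. This proves the claim.

By \eqref{eq:expo} and \eqref{eq:lin}, after multiplication by $e^{N\Phi(z)}$ the integrand is at most
\[C\exp\big(\tfrac12Q'(\zeta^N)+\delta_1\|\zeta^N\|^2_\bX\big),\]
where $\delta_1\to0$ as $\delta_0,\eps\to0$. By \eqref{eq:lin}, \eqref{eq:cov} and Lemma~\ref{lem:mart}(ii), it is uniformly integrable if $\delta_0$ and $\eps$ are small. By the same lemma it converges in law to $|\mu^z_0|\Psi(\mu^z)e^{Q'_z(\zeta)/2}$, where now $z=\lim z_N$ and $\zeta\sim\mathcal N(0,\Sigma_z)$. The Gaussian expectation of the exponential is $h(z)$.
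\end{proof}

\subsection{Proof of Theorem~\ref{thm:ext}}\label{sec:end}

\emph{Step 1: $\E[\Theta_0]\sim\lambda_N$.} Fix $\bar\mu\in\cS$ as above. Inserting a Gaussian integral of total mass one, we get
\[\E[\Theta_0\Psi(\mu^N)]=\Big(\frac N{2\pi}\Big)^{\frac{n+1}2}\int_{\R^n}\E\big[|\mu^N_0|\,\Psi(\mu^N)\,e^{-N\Pi_z(\mu^N)}\big]\,dz .\]
Let $\varphi$ be a smooth cutoff, equal to $1$ for $|z|\le\eps/2$ and supported in $|z|<\eps$. Define the measure
\[m_N(dz)=\Big(\frac N{2\pi}\Big)^{\frac{n+1}2}\varphi(z)\,e^{-N\Phi(z)}\,dz .\]
Take first $\Psi=1$ on the ball of radius $\delta_0/2$. Proposition~\ref{prop:lap} gives
\begin{equation}\label{eq:lower}
\E[\Theta_0]\ge c\,m_N(\R^n)\ge c\sqrt N\,e^{-NS},
\end{equation}
where the second inequality uses $\Phi(z)\le S+C|z|^2$.

Next let $\Psi$ be supported in a smaller ball, on which $|\ell(\cdot-\bar\mu)|\le\eps/8$. For $|z|\ge\eps/2$ we have $\Pi_z\ge\Pi_0+|z|^2/4$ on this ball. By Proposition~\ref{prop:lap} at $z=0$, these values of $z$ contribute $O(e^{-N(S+c)})$. Thus
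\begin{equation}\label{eq:chart}
\E[\Theta_0\Psi(\mu^N)]=\int|\mu^z_0|\Psi(\mu^z)h(z)\,m_N(dz)+o\big(m_N(\R^n)\big).
\end{equation}

Cover the compact set $\cS$ by finitely many such smaller balls. Take subordinate functions $\Psi_i$, built from the distances to the centres, whose sum is at most $1$ and equals $1$ near $\cS$. By Lemma~\ref{lem:loc} and \eqref{eq:lower}, $\E[\Theta_0]$ is equivalent to the sum of the terms \eqref{eq:chart}. It is also comparable to the sum of the total masses of the corresponding measures $m^i_N$.

We now use a classical consequence of resolution of singularities (\cite{At}, \cite[Chapter 7]{AGV}). Let $\phi\ge0$ be real-analytic on an open subset of $\R^n$, and let $g$ be smooth with compact support there. Then $\int ge^{-N\phi}dz$ has an asymptotic expansion in terms $N^{-r}(\log N)^j$, where $0\le j\le n$ and $r$ runs through finitely many increasing arithmetic progressions of nonnegative rationals.

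By \eqref{eq:lower}, the expansion of each total mass is nontrivial. Let $N^\theta(\log N)^le^{-NS}$ be the largest of their leading orders. Then $\theta$ is rational and $\theta\ge1/2$. Divided by this order, the measures $m^i_N$ are bounded. Their integrals against smooth functions are bounded and have expansions, so they converge. Hence the normalized measures converge weakly. The integrands in \eqref{eq:chart} are continuous, so $\E[\Theta_0]/(N^\theta(\log N)^le^{-NS})$ has a finite limit $\Lambda$. It is positive by \eqref{eq:lower}.

In case (ii), take disjoint balls and $n=0$. Each $\bar\mu\in\cS$ contributes $\sqrt{N/2\pi}\,|\bar\mu_0|\det(1-\cK')^{-1/2}e^{-NS}$. Now $1-\cK'$ is a rank-one perturbation of $1-\cK$, whose kernel is spanned by $\dot{\bar p}$. By \eqref{eq:zero},
\[\det(1-\cK')=\frac{|\bar\mu_0|^2}{\|\dot{\bar p}\|_\bF^2}\,{\det}'(1-\cK).\]
This gives \eqref{eq:det}.

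\emph{Step 2: the extinction rate.} Return to the system started at time $0$ under Assumption~\ref{as:init}. Put
\[g(t)=\E\Big[\int_0^{Y_t(\mu^N)}\rho_N(y)\,dy\Big].\]
Since $\frac d{dt}Y_t=-|\mu^N_t|$, we have the exact identity
\[g'(t)=-\E[\Theta_t]\qquad\text{for a.e. }t.\]
(Paths with $Y_t=\infty$ contribute to neither side.) Clearly $g(t)\le\P(\tau_N>t)$. For $t\ge2T_N$, Lemma~\ref{lem:return} therefore gives
\[g(t)=(1+O(N^{-1}))\P(A_t)=(1+O(N^{-1}))\P(\tau_N>t).\]

Apply the Markov property at the first time which realizes $A_t$. By Step 1, $\E[\Theta_t;A_t]=(1+o(1))\lambda_N\P(A_t)$. By \eqref{eq:down} and \eqref{eq:return},
\[\E[\Theta_t;A_t^c]\le C\sqrt N\,\P(A_t^c,\tau_N>t-T_N)=o(\lambda_N)\P(A_t).\]
Hence $g'/g=-(1+o(1))\lambda_N$, uniformly on $[2T_N,\infty)$. Finally, $\P(\tau_N>2T_N)=1-O(N^{-1})$ by the proof of Theorem~\ref{thm:poc}, and $\lambda_NT_N=O(N^{-1})$. Integrating gives \eqref{eq:law}. \qed

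\appendix

\section{Proof of Lemma~\ref{lem:mart}}\label{app:mart}

(i) This is the argument of Pinelis \cite{Pi}. The function $\phi(x)=\cosh(u\|x\|)$ is smooth, with $\|D^2\phi(x)\|\le u^2\phi(x)$. Moreover $\phi(x+y)\le e^{uh}\phi(x)$ for $\|y\|\le h$. By It\^o's formula, $\phi(M_t)\exp(-\frac12u^2e^{uh}\la M\ra_t)$ is a supermartingale. Take $u=r/v$ and apply the maximal inequality.

(ii) Write the hypothesis as $\Sigma^{1/2}Q\Sigma^{1/2}\le1-4c$, with $c$ small. Let $P$ project on finitely many eigenvectors of $\Sigma$ with positive eigenvalues. Put $\zeta_1=\Sigma^{-1/2}P\zeta^N$ and $\zeta_2=(1-P)\zeta^N$. Since $\|P\zeta^N\|^2\le\|\Sigma\|\,|\zeta_1|^2$, Young's inequality gives, for small $\delta$,
\[\tfrac{1+\delta}2Q(\zeta^N)+\delta\|\zeta^N\|^2\le\tfrac{1-3c}2|\zeta_1|^2+C_1\|\zeta_2\|^2,\]
with $C_1$ independent of $P$.

Choose $P$ such that $\operatorname{tr}((1-P)\Sigma)\le\eps$, and then take $\delta$ small. On the event $E$ in the statement, the bracket of $\zeta_2$ is at most $2\eps$. For each unit vector $e$, the bracket of $e\cdot\zeta_1$ is at most $1+\eps$. Apply (i), using a finite net of unit vectors for $\zeta_1$. Only $r\le C_P\delta\sqrt N$ matters, and in this range $rh/v$ is small. For small $\eps$ we obtain, for all $r$,
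\[\P(|\zeta_1|\ge r,E)\le Ce^{-(1-c)r^2/2},\qquad\P(\|\zeta_2\|\ge r,E)\le2e^{-r^2/(8\eps)}.\]
H\"older's inequality with exponents $1+c$ and $1+1/c$ gives the bound, provided $(1+1/c)C_1<1/(8\eps)$.

If $\Sigma^N\to\Sigma$, finite-dimensional projections converge by the martingale central limit theorem \cite[Chapter VIII]{JS}. By (i), $\zeta_2$ is small in probability when $\eps$ is small. This proves the convergence in law. \qed

\section{Proof of Proposition~\ref{prop:reg}}\label{app:reg}

\emph{Step 1: controls.} A \emph{control} of a path $\nu$ is a triple $(v,r_+,r_-)$, with $r_\pm\ge0$, such that
\[\dot\nu=D\Delta\nu-\dv(v\nu)+(r_+-r_-)\nu\]
in the weak sense. Let $\mathsf h(r|r')=r\log(r/r')-r+r'$. The cost of the controlled path in an environment $(\eta_t)$ is
\[\cC(\nu;\eta)=\int\Big\la\frac{|v-b(\cdot,\eta_t)|^2}{4D}+\mathsf h\big(r_+|\beta(\cdot,\eta_t)\big)+\mathsf h\big(r_-|\kappa(\cdot,\eta_t)\big),\nu_t\Big\ra dt .\]
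It is convex in $(\nu,v\nu,r_\pm\nu)$, and $I(\nu)\le\cC(\nu;\nu)$ by Young's inequality. The path equal to $\mu^*$ for $t\le0$ and to $(1-t)^+\mu^*$ for $t\ge0$ has the control $(D\nabla\log\mu^*,0,1/(1-t))$ on $(0,1)$. Its cost is finite, so $S<\infty$.

If $I(\nu)<\infty$, then $I(\nu)=\cC(\nu;\nu)$ for some control. Indeed, on a bounded time interval consider the linear functional
\[(\nabla f,f,-f)\mapsto\int\la f,d\nu\ra-\int\la D\Delta f,\nu\ra dt .\]
It is dominated by the following continuous convex functional on triples of continuous functions:
\[(g,f_+,f_-)\mapsto I(\nu)+\int\big\la D|g|^2+b\cdot g+\beta(e^{f_+}-1)+\kappa(e^{f_-}-1),\nu\big\ra dt .\]
By Hahn--Banach it extends to a triple of measures with the same bound. Taking the convex conjugate shows that this triple is $(v\nu,r_+\nu,r_-\nu)$ for a control of cost at most $I(\nu)$.

\emph{Step 2: a convex problem.} Let $\omega$ be a minimizer, with an optimal control $(v,r_\pm)$. Let $L_t$ be the integrand of its cost, so that $\int L_t\,dt=S$. Testing with $g_*$ shows that $Y_t(\omega)<\infty$. Write $b_t,\beta_t,\kappa_t$ for the coefficients at $\omega_t$, and define the function $\psi_t$ by
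\[\la\psi_t,\xi\ra=\Big\la\frac{v-b_t}{2D}\cdot\partial_\mu b[\xi]+\Big(\frac{r_+}{\beta_t}-1\Big)\partial_\mu\beta[\xi]+\Big(\frac{r_-}{\kappa_t}-1\Big)\partial_\mu\kappa[\xi],\ \omega_t\Big\ra .\]
For every $m$ we have $\|\psi_t\|_m\le C_m(L_t+|\omega_t|)$. So $\psi$ is integrable on every half-line $[t_1,\infty)$, and uniformly integrable on unit intervals. On $[t_1,\infty)$, put
\[\cD_{t_1}(\nu)=\cC(\nu;\omega)-\int_{t_1}^\infty\la\psi_t,\nu_t\ra dt .\]

Let $\nu$ start from $\omega_{t_1}$, with a bounded control and an integrable mass tending to $0$. The path $\omega^\eps=(1-\eps)\omega+\eps\nu$, continued by $\omega$ before $t_1$, is a transition. By minimality and convexity, on $[t_1,\infty)$,
\[\cC(\omega;\omega)\le(1-\eps)\cC(\omega;\omega^\eps)+\eps\,\cC(\nu;\omega^\eps).\]
We may differentiate at $\eps=0$, because $\la1+|v|+r_++r_-,\omega_t\ra$ is integrable on $[t_1,\infty)$. This gives
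\begin{equation}\label{eq:convex}
\cD_{t_1}(\omega)\le\cD_{t_1}(\nu).
\end{equation}

\emph{Step 3: the dual equation near $+\infty$.} Consider the backward equation
\begin{equation}\label{eq:q}
-\dot q=D\Delta q+b_t\cdot\nabla q+\beta_tq(q-1)+\kappa_t(1-q)+\psi_tq .
\end{equation}
With the coefficients frozen at $\mu=0$, the equation $D\Delta u+b\cdot\nabla u+(\beta-\kappa)u=\beta u^2$ has a solution $0<u<1$. Indeed, a small multiple of the principal eigenfunction is a subsolution, and $1$ is a strict supersolution. Then $q^*=1-u$ is a stationary solution of the limit of \eqref{eq:q} as $t\to+\infty$.

The linearization at $q^*$ is $\mathcal B=D\Delta+b\cdot\nabla+\beta-\kappa-2\beta u$. It satisfies $\mathcal Bu=-\beta u^2<0$, so its principal eigenvalue is negative. By the contraction principle, \eqref{eq:q} has a solution on some half-line $[T,\infty)$ which converges to $q^*$. Continue it backward to its maximal interval $(t_0,\infty)$. It is positive and smooth in space.

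Put $p=\log q$ and $p^*=\log q^*$. The operator $(q^*)^{-1}\mathcal Bq^*$ is the adjoint of $\partial_\mu F(0,p^*)$. So every path with the control
\begin{equation}\label{eq:opt}
(b_t+2D\nabla p,\ \beta_tq,\ \kappa_t/q)
\end{equation}
decays exponentially. Let $t>t_0$, and let $\nu$ have a control $(v',r'_\pm)$ of finite cost and an integrable mass tending to $0$. Differentiating $\la p,\nu\ra$ in time gives
\begin{equation}\label{eq:gap}
\cD_t(\nu)=-\la p_t,\nu_t\ra+\int_t^\infty\Big\la\frac{|v'-b_u-2D\nabla p|^2}{4D}+\mathsf h(r'_+|\beta_uq)+\mathsf h(r'_-|\kappa_u/q),\nu_u\Big\ra du .
\end{equation}

\emph{Step 4: no blow-up.} Suppose that $t_0>-\infty$. Fix $t_1\le t_0-1$ with $\omega_{t_1}\ne0$. For $t\in(t_0,t_0+1]$, solve $-\dot{\tilde q}=D\Delta\tilde q+b_u\cdot\nabla\tilde q$ on $[t_1,t]$, with $\tilde q_t=q_t$. The fundamental solution on the torus is bounded below, so $\tilde q_{t_1}\ge c\int q_t\,dx$.

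Let $\nu$ start from $\omega_{t_1}$, with the control $(b_u+2D\nabla\log\tilde q,0,0)$ until time $t$ and the control \eqref{eq:opt} afterwards. Its mass is constant on $[t_1,t]$. The computation leading to \eqref{eq:gap} gives
\[\cD_{t_1}(\nu)=-\la\log\tilde q_{t_1},\omega_{t_1}\ra+\int_{t_1}^t\la\beta_u+\kappa_u-\psi_u,\nu_u\ra du\le C-|\omega_{t_1}|\log\Big(c\int q_t\,dx\Big).\]
By \eqref{eq:convex}, $\int q_t\,dx$ is bounded on $(t_0,t_0+1]$. Integrating \eqref{eq:q} in space and time, and using $\beta_t\ge c$, we get $\int_{t_0}^{t_0+1}\|q_t\|_{L^2}^2dt<\infty$.

Since $d\le2$, the Gagliardo--Nirenberg inequality gives $\|q\|_{L^3}^3\le C\|q\|_{L^2}^2\|q\|_{H^1}$. Multiplying \eqref{eq:q} by $q$, we find
\[-\frac d{dt}\|q\|_{L^2}^2\le C\big(1+\|\psi_t\|_\infty+\|q\|_{L^2}^2\big)\big(1+\|q\|_{L^2}^2\big).\]
By Gronwall's lemma, $q$ is bounded in $L^2$. The heat semigroup satisfies $\|e^{tD\Delta}(q^2)\|_\infty\le Ct^{-d/4}\|q\|_{L^2}\|q\|_\infty$ for small $t$. So Duhamel's formula bounds $q$ in $L^\infty$, and then in every $H^m$. This contradicts the maximality of $t_0$.

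Thus $q$ exists on $\R$. For any $t_1$, take $\nu$ with the control \eqref{eq:opt} in \eqref{eq:convex}, and compare with \eqref{eq:gap} for $\omega$. We see that $\omega$ itself has the control \eqref{eq:opt}. Inserting this control in the definition of $\psi$ turns \eqref{eq:q} into the second equation of \eqref{eq:ham}. Smoothness and positivity follow from parabolic theory. Step 3 gives the assertions at $+\infty$.

\emph{Step 5: the limit $t\to-\infty$.} We now have
\[L_t=\big\la D|\nabla p|^2+\beta_t\mathsf h(q|1)+\kappa_t\mathsf h(1/q|1),\omega_t\big\ra .\]
For very negative $t$ the mass is at least $|\mu^*|/2$. As $\int L\le S$, there is $u\in[t-2,t-1]$ with $\min q_u\le C$. Comparison in \eqref{eq:q} gives $q_u\ge c\int q_t\,dx$. So $\int q_t\,dx\le C$, uniformly in $t$.

Now apply the estimates of Step 4 on windows of fixed length, starting from a time at which $\|q\|_{L^2}\le C$. They bound $q$ uniformly in every $H^m$. The source term $\kappa_t\ge c$ gives $q\ge c$. Hence $p$ and $\omega$ have bounded derivatives of all orders, and $L_t\to0$. Since $\omega_t\to\mu^*>0$, it follows that $p_t\to0$ in every $H^m$.

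Because $\partial_\mu\cH(\cdot,0)=0$, we have $-\dot p=\cA_*^*p+o(\|p\|_{s+1})$, with the error measured in $H^s$. Exponential stability of $\cA_*$ gives $\|p_t\|_{s+1}\le Ce^{ct}$. For $y(t)=\sup_{u\le t}\|\omega_u-\mu^*\|$, Duhamel's formula then gives $y\le Cy^2+Ce^{ct}$. Since $y\to0$, we get $y\le Ce^{ct}$. Interpolation gives exponential convergence in $H^{s+3}$. \qed

\section{Proof of Theorem~\ref{thm:log}}\label{app:log}

\emph{The assumptions.} Assumption~\ref{as:coef} holds because $\la K*\mu,\mu\ra\ge|\mu|^2$, and Assumption~\ref{as:stab}(i) because $\beta>\kappa_0$. Let $\mu^*$ have constant density $m^*=\beta-\kappa_0$. The eigenvalues of $\cA_*$ are $-D|2\pi k|^2-m^*\hat K(k)<0$. Along nonzero solutions of \eqref{eq:lim}, a known Lyapunov computation (cf.~\cite{Po}) gives
\[\frac d{dt}\int(\mu-m^*\log\mu)\,dx=-Dm^*\int|\nabla\log\mu|^2dx-\la K*(\mu-m^*),\mu-m^*\ra .\]
Orbits are precompact by parabolic smoothing, and this functional keeps them away from $0$. LaSalle's principle gives convergence to $\mu^*$.

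\emph{The uniform path.} Put $y=\kappa_0+m$ and $\pi(m)=\log(y/\beta)$. For constants $m$ and $p$,
\[\cH(m,p)=m(e^p-1)(\beta-ye^{-p}).\]
By strict convexity of $\cH$ in $f$, the momentum of a minimizer is determined by the path. So a uniform minimizer has a uniform momentum. As $\cH$ is conserved and vanishes at $-\infty$, it must be
\begin{equation}\label{eq:unif}
\dot m=-m(m^*-m),\qquad p=\pi(m).
\end{equation}
This transition solves \eqref{eq:ham} and has action $-\int_0^{m^*}\pi=S_0$. Hence $S\le S_0$.

Along \eqref{eq:unif}, the form $1-\cK$ splits over Fourier modes. With $\lambda=D|2\pi k|^2$, the mode $k$ gives
\[\mathcal E_k(f)=\int(\Gamma_kf^2-Q_k\xi^2)\,dt,\qquad\dot\xi=\cA_k\xi+\Gamma_kf,\]
where
\[\cA_k=-\lambda+y-\beta-\hat K(k)\frac{m\beta}y,\qquad\Gamma_k=m(2\lambda+y+\beta),\qquad Q_k=2\hat K(k)\frac{\beta-y}y .\]
The function $R=1/y$ satisfies $\dot R+2\cA_0R+\Gamma_0R^2+Q_0=0$. Integrating $\frac d{dt}(R\xi^2)$ gives $\mathcal E_0(f)=\int\Gamma_0(f-R\xi)^2dt$. So the kernel of $\mathcal E_0$ is spanned by $\dot p=\dot m/y$.

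\emph{Proof of (i).} Minimizers have mass at most $R_0+S_0$, and $R_0$ does not depend on $D$. For $\mu$ of such a mass, write $m=|\mu|$, $\eta=\mu-m$, and $g=AD^{-1}(-\Delta)^{-s-1}\eta$, where $A\le D$ is a constant. Define
\[\mathcal V(\mu)=\int_{m^*}^m\pi(u)\,du+\tfrac12\la g,\eta\ra,\qquad\text{so that}\quad\partial_\mu\mathcal V=\pi(m)+g .\]
Expand $\cH(m+\eta,\pi(m)+g)$ around $(m,\pi(m))$. The constant term is zero. The linear terms vanish because $\eta$ and $g$ have zero mean. We have $D\la\Delta g,\eta\ra\le-A\|\eta\|^2$ and $D\la|\nabla g|^2,\mu\ra\le CA^2D^{-1}\|\eta\|^2$. The remainder of the branching terms is at most $C_1\|\eta\|^2$, with $C_1$ independent of $A$ and $D$.

Taking $A=C_1+2$ and $D$ large, we get $\cH(\mu,\partial_\mu\mathcal V)\le-\|\eta\|^2$. Test the action of a minimizer $\bar\mu$ with $f_t=\partial_\mu\mathcal V(\bar\mu_t)$. This gives $S\ge S_0+\int\|\eta_t\|^2dt$. So $\bar\mu$ is uniform, and it is given by \eqref{eq:unif}.

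For $k\ne0$ we have $\cA_k\le-\lambda$, hence $\|\xi\|_{L^2}\le\lambda^{-1}\|\Gamma_kf\|_{L^2}$. Therefore $\int Q_k\xi^2dt\le CD^{-1}\int\Gamma_kf^2dt$, and $\bar\mu$ is non-degenerate for large $D$.

\emph{Proof of (ii).} Let $\eps=1-\hat K(k)$, which is positive because $K$ is a smooth probability density. In the mode $k$, take $\xi=\dot m$. The corresponding $f$ is given by $\Gamma_kf=\dot m\,(\Gamma_0/y+\lambda-\eps m\beta/y)$. As $D\to0$,
\[\mathcal E_k(f)\longrightarrow\int\dot m^2\Big(\frac{(\Gamma_0-\eps m\beta)^2}{y^2\Gamma_0}-(1-\eps)Q_0\Big)dt=-2\eps\int_{\kappa_0}^\beta\phi(y)\Big(1-\frac{\kappa_0\beta}{y^2}\Big)dy+O(\eps^2).\]
Here $\phi(y)=(y-\kappa_0)(\beta-y)=|\dot m|$, and the term of order zero is $\mathcal E_0(\dot p)=0$. The constant in $O(\eps^2)$ depends only on $\beta$ and $\kappa_0$. Averaging the last integral with its image under $y\mapsto\kappa_0\beta/y$ shows that it equals
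\[\frac12\int_{\kappa_0}^\beta\phi(y)\Big(1-\frac{\kappa_0\beta}{y^2}\Big)^2dy>0 .\]
So $\mathcal E_k(f)<0$ if $\eps<\eps_*$ and $D$ is small. Since $\cK\le1$ at every minimizer, \eqref{eq:unif} is not a minimizer. Thus $S<S_0$, and no minimizer is uniform.

Take $\bar\mu\in\cS$ and a coordinate direction with $\partial_i\bar\mu\not\equiv0$. The translates $(\bar\mu^u,\bar p^u)$ by $u$ in this direction form a $C^1$ curve in $(\bar\mu,\bar p)+\bB_1\times\bB_2$. They solve \eqref{eq:EL} with $z(u)=\ell(\bar\mu^u-\bar\mu)$, because the penalty and its derivative vanish there. By uniqueness in Lemma~\ref{lem:ift}, $\bar\mu^u=\mu^{z(u)}$ for small $u$. Hence $z'(0)\ne0$ and $\Phi(z(u))=S$.

It follows that $\Phi-S$ is at most $C$ times the squared distance to a regular curve. Therefore $m_N(\R^n)\ge cNe^{-NS}$, and \eqref{eq:lower} gives $\theta\ge1$. \qed

\end{document}
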